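\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}

\title{A Minimal-Face Argument for Vertexical Families,\\ with an Application to Mass-Action Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gopalkrishnan, Miller, and Shiu proved that, in a vertexical family of differential inclusions on hypercubes, conditions at the charged vertices and opposite faces force persistence and repulsion along the rest of the boundary. We give a short proof of their theorem in its full generality. The idea is to take the closure of an arbitrary set of trajectories and to examine one minimal face that this closure meets. All three conclusions of the theorem follow from that single step, with no face-by-face propagation and no tracking of constants. The proof also shows that repulsion by the charged set requires no hypothesis on the opposite faces.
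\end{abstract}

\noindent\emph{Key words:} differential inclusion; vertexical family; persistence; repulsion; mass-action kinetics

\smallskip
\noindent\emph{2020 Mathematics Subject Classification:} 34A60; 37B25; 92C42; 92E20

\section{Introduction}\label{s:intro}

Whether a species can die out in a weakly reversible reaction network is a question that goes back to Feinberg~\cite[Remark~6.1.E]{Fein87} and, through the global attractor conjecture, to Horn~\cite{Horn74}. One approach is to discard the species that stay at moderate concentrations and to study the smaller system that remains. Such projections were used by Anderson~\cite{Anderson11}, by Craciun, Nazarov, and Pantea~\cite{CNP}, and by Pantea~\cite{Pantea}. Gopalkrishnan, Miller, and Shiu abstracted them into the notion of a \emph{vertexical family} (Definition~\ref{d:vertexical}). Their main theorem~\cite[Theorem~3.15]{GMS} is an ingredient in their proof that strongly endotactic networks are permanent~\cite{GMS2}. Recent preprints present proofs of the global attractor conjecture~\cite{Craciun} and of persistence for weakly reversible systems with constant rates~\cite{OpenAI}. Those results concern particular kinds of dynamics rather than arbitrary vertexical families, and they are not used here.

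This paper gives a simpler proof of the main theorem of~\cite{GMS}, restated below as Theorem~\ref{t:main}. The original proof, which is the only one known to us, establishes one propagation step for persistence and another for repulsion, and then runs three inductions over the faces of the hypercube. We observe instead that persistence and repulsion are the same implication, applied to one trajectory or to an arbitrary set of trajectories (Lemma~\ref{l:sets}). The closure of any such set is compact, and it suffices to look at a minimal face that this compact set meets (Lemma~\ref{l:face}).

The ingredients have antecedents. Projecting the part of a trajectory that lies in a block near a face is the method of~\cite{GMS,Pantea}. Boros and Hofbauer~\cite[proof of Lemma~5.8]{BH} choose a limit point of a mass-action trajectory whose set of vanishing coordinates is maximal, which amounts to choosing a minimal face. Feliu~\cite[Proposition~2.2]{Feliu} combines that choice with a time of last entry into a box. Both arguments treat a single trajectory by means of an entropy function; for bounds uniform over trajectories, Boros and Hofbauer return to induction over faces~\cite[\S~6]{BH}. Lemma~\ref{l:sets} is an elementary relative of the description of stability by prolongations, due to Ura and developed by Auslander and Seibert~\cite{AS}. Our contribution is to choose the minimal face for a whole set of trajectories at once, so that the uniform conclusions need no argument of their own.

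Sections~\ref{s:sets} and~\ref{s:vertexical} contain the definitions and the proof, which relies on no cited result. Remark~\ref{r:compare} compares it with the original. Section~\ref{s:mass-action} applies it to mass-action systems, where it removes a hypothesis from~\cite[Theorem~6.8]{GMS}.

\section{Dynamical properties of sets of trajectories}\label{s:sets}

This section puts persistence and repulsion into a common form. For a finite nonempty set~$S$, write $Q_S=[0,1]^S$. Closures and open sets are taken in~$Q_S$. Distances~$\dd$ are measured in the maximum norm, and the distance to the empty set is~$\infty$. The two definitions below are those of~\cite[\S~2]{GMS}, in the case of a hypercube.

\begin{Definition}
A \emph{differential inclusion} on $(0,1)^S$ is a subset $X$ of the tangent bundle $(0,1)^S\times\RR^S$. A \emph{trajectory} of~$X$ is a differentiable curve $f\colon I\to(0,1)^S$ with $(f(t),f'(t))\in X$ for all $t\in I$, where $I\subseteq\RR_{\geq0}$ is an interval with a least element. The trajectory \emph{starts} at $f(\min I)$.
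\end{Definition}

The restriction of a trajectory to a subinterval $[s,t]$ is again a trajectory.

\begin{Definition}
Let $V\subseteq\partial Q_S$ be closed. A differential inclusion $X$ on $(0,1)^S$ is
\begin{enumerate}\itemsep=0pt
\item \emph{persistent relative to $V$} if no trajectory of~$X$ has an image whose closure meets~$V$;
\item \emph{repelled by $V$} if each open set $O_1\supseteq V$ contains an open set $O_2\supseteq V$ that is avoided by all trajectories of~$X$ starting outside~$O_1$.
\end{enumerate}
\end{Definition}

\begin{Notation}
For a set $\T$ of trajectories, let $A(\T)$ be the closure of the set of their starting points, and let $Z(\T)$ be the closure of the union of their images. Both sets are compact.
\end{Notation}

\begin{Lemma}\label{l:sets}
Fix a differential inclusion $X$ on $(0,1)^S$ and a closed set $V\subseteq\partial Q_S$. Then $X$ is repelled by~$V$ if and only if
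\begin{equation}\label{eq:avoid}
A(\T)\cap V=\varnothing\quad\Longrightarrow\quad Z(\T)\cap V=\varnothing
\end{equation}
for every set $\T$ of trajectories of~$X$. It is persistent relative to~$V$ if and only if~\eqref{eq:avoid} holds whenever $\T$ consists of one trajectory.
\end{Lemma}

\begin{proof}
If $X$ is repelled by $V$ and $A(\T)$ misses~$V$, take $O_1=Q_S\setminus A(\T)$. The members of~$\T$ avoid the resulting open set $O_2\supseteq V$, and hence so does $Z(\T)$. Conversely, given~$O_1$, let $\T$ consist of all trajectories starting outside~$O_1$. Then $A(\T)$ misses~$V$, so by~\eqref{eq:avoid} we may take $O_2=O_1\setminus Z(\T)$. Finally, a single trajectory starts in the open hypercube, so for it the left side of~\eqref{eq:avoid} always holds.
\end{proof}

\section{Vertexical families and minimal faces}\label{s:vertexical}

\subsection{Definitions concerning faces and blocks}

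For a nonempty subset $U\subseteq S$, let $\pi_U\colon Q_S\to Q_U$ be the coordinate projection. The \emph{proper faces} of~$Q_S$ are the sets $F=\pi_U^{-1}(y)$, where $y\in\{0,1\}^U$ is a vertex of~$Q_U$. The boundary $\partial F$ is the union of the faces strictly contained in~$F$; it is empty when $U=S$, that is, when $F$ is a vertex. For $p\in Q_S$ we have
\begin{equation}\label{eq:dist}
\dd(p,F)=\dd(\pi_U(p),y).
\end{equation}

\begin{Definition}
For $0<\varepsilon<1/4$, the \emph{$\varepsilon$-block} of the face $F=\pi_U^{-1}(y)$ is
\[
F_\varepsilon=\{p\in Q_S\mid \dd(p,F)\leq\varepsilon,\text{ and }\varepsilon\leq p_j\leq1-\varepsilon\text{ for all }j\in S\setminus U\}.
\]
\end{Definition}

This is the set of~\cite[Definition~3.7]{GMS}, written in coordinates. All that we need to know about it is that
\begin{equation}\label{eq:block}
\dd(p,F)\leq\varepsilon<\dd(p,\partial F)\quad\Longrightarrow\quad p\in F_\varepsilon.
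\end{equation}
Indeed, if some $p_j$ with $j\notin U$ were within $\varepsilon$ of $0$ or~$1$, then rounding $p_j$ and replacing $\pi_U(p)$ by~$y$ would produce a point of $\partial F$ within $\varepsilon$ of~$p$.

\begin{Definition}[{\cite[Definition~3.14]{GMS}}]
Fix a \emph{repulsing index set} $R\subseteq\mathbb{Z}_{\geq1}$, and put
\[
C_S=\{p\in Q_S\mid p_i=0\text{ for all }i\in S\setminus R\}.
\]
The vertices of $Q_S$ that lie in $C_S$ are \emph{charged}, the faces that miss $C_S$ are \emph{opposite}, and $C_S\cap\partial Q_S$ is the \emph{charged set}.
\end{Definition}

The set $C_S$ is a proper face or all of~$Q_S$. Thus the charged set is a union of proper faces, and it contains no opposite face. Since $\pi_U(C_S)=C_U$, a face $\pi_U^{-1}(y)$ is non-opposite exactly when $y$ is a charged vertex of~$Q_U$.

\subsection{Vertexical families and the main result}

\begin{Definition}[{\cite[Definition~3.13]{GMS}}]\label{d:vertexical}
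For each finite nonempty $S\subseteq\mathbb{Z}_{\geq1}$, let $\X_S$ be a set of differential inclusions on $(0,1)^S$. The family $\X=\{\X_S\}$ is \emph{vertexical} if the following holds for every~$S$, every $X\in\X_S$, and every face $F=\pi_U^{-1}(y)$ with $\varnothing\neq U\subsetneq S$. For each sufficiently small $\varepsilon>0$ there is $Y\in\X_U$ such that every trajectory $f\colon I\to(0,1)^S$ of~$X$ with image in~$F_\varepsilon$ satisfies
\[
\pi_U\circ f=g\circ\alpha
\]
for some trajectory $g\colon J\to(0,1)^U$ of~$Y$ and some continuous order-preserving map $\alpha\colon I\to J$.
\end{Definition}

When $U=S$ the same condition holds trivially, with $Y=X$, $g=f$, and $\alpha$ the identity. We may therefore use it at every proper face, vertices included.

\begin{Theorem}[{Gopalkrishnan, Miller, and Shiu \cite[Theorem~3.15]{GMS}}]\label{t:main}
Let $\X$ be a vertexical family and $R$ a repulsing index set. Suppose that, for all~$S$, each member of $\X_S$ is
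\begin{enumerate}\itemsep=0pt
\item[\rm(a)] persistent relative to the union of the opposite faces of~$Q_S$, and
\item[\rm(b)] repelled by the set of charged vertices of~$Q_S$.
\end{enumerate}
Then the following hold for all $S$ and all $X\in\X_S$.
\begin{enumerate}\itemsep=0pt
\item[\rm1.] $X$ is persistent relative to $\partial Q_S$, and $X$ is repelled by the charged set.
\item[\rm2.] If $X$ is repelled by the union of the opposite faces, then $X$ is repelled by $\partial Q_S$.
\end{enumerate}
\end{Theorem}

We first deduce the theorem from the next lemma, and then prove the lemma.

\begin{Lemma}\label{l:face}
Let $\X$ be vertexical, let $\T$ be any set of trajectories of some $X\in\X_S$, and let $F=\pi_U^{-1}(y)$ be a non-opposite proper face of~$Q_S$. Suppose that each member of $\X_U$ is repelled by the set of charged vertices of~$Q_U$. If $A(\T)$ misses $F$ and $Z(\T)$ misses $\partial F$, then $Z(\T)$ misses~$F$.
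\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $V$ be a union of proper faces, and let $\T$ be a set of trajectories of~$X$ for which~\eqref{eq:avoid} fails: $A(\T)$ misses~$V$, but $Z(\T)$ meets~$V$. Among the faces contained in~$V$ that meet $Z(\T)$, choose one, $F$, that is minimal under inclusion. Then $Z(\T)$ misses $\partial F$, so (b) and Lemma~\ref{l:face} force $F$ to be opposite. Hence
\begin{equation}\label{eq:key}
\text{if \eqref{eq:avoid} fails, then $Z(\T)$ meets an opposite face contained in $V$.}
\end{equation}
By Lemma~\ref{l:sets}, the three assertions of the theorem say that~\eqref{eq:avoid} cannot fail in the following three cases.
\begin{itemize}\itemsep=0pt
\item $V=\partial Q_S$ and $\T$ consists of one trajectory. Here $Z(\T)$ meets no opposite face, by~(a).
\item $V$ is the charged set. Here $V$ contains no opposite face.
\item $V=\partial Q_S$ and $X$ is repelled by the union $W$ of the opposite faces. Here $A(\T)$ misses $W\subseteq V$, so $Z(\T)$ misses~$W$ by Lemma~\ref{l:sets}.\qedhere
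\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:face}]
Disjoint compact sets lie at positive distance, so we can fix $\varepsilon\in(0,1/4)$ with
\[
\varepsilon<\dd\big(A(\T),F\big)\qquad\text{and}\qquad\varepsilon<\dd\big(Z(\T),\partial F\big),
\]
small enough that Definition~\ref{d:vertexical} provides an inclusion $Y\in\X_U$ for the block~$F_\varepsilon$. Let $\T'$ be the set of all trajectories of~$Y$ that start at distance exactly $\varepsilon$ from~$y$. Every vertex of~$Q_U$ is at distance $0$ or~$1$ from~$y$, so $A(\T')$ contains no vertex. As $y$ is charged, Lemma~\ref{l:sets} gives $\delta:=\dd(Z(\T'),y)>0$.

Suppose that $f\in\T$ and $\dd(f(t),F)<\varepsilon$. Since $f$ starts farther than $\varepsilon$ from~$F$, there is a last time $s<t$ at which $\dd(f(s),F)=\varepsilon$. Throughout $[s,t]$ the curve $f$ is within $\varepsilon$ of~$F$ and, lying in $Z(\T)$, is farther than $\varepsilon$ from~$\partial F$. Thus $f([s,t])\subseteq F_\varepsilon$ by~\eqref{eq:block}, and so $\pi_U\circ f=g\circ\alpha$ on $[s,t]$ for a trajectory $g$ of~$Y$ and an order-preserving map~$\alpha$. The restriction of $g$ to $[\alpha(s),\alpha(t)]$ runs from $\pi_U(f(s))$ to $\pi_U(f(t))$, and it belongs to~$\T'$ by~\eqref{eq:dist}. Hence
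\[
\dd(f(t),F)=\dd\big(\pi_U(f(t)),y\big)\geq\delta.
\]
Every member of $\T$ therefore stays at distance at least $\min(\varepsilon,\delta)$ from~$F$, and so does $Z(\T)$.
\end{proof}

\subsection{Consequences and comparison with the original proof}

Statement~\eqref{eq:key} was obtained without hypothesis~(a), so the proof gives somewhat more than the theorem.

\begin{Corollary}\label{c:more}
Let $\X$ be a vertexical family that satisfies hypothesis~{\rm(b)} of Theorem~{\rm\ref{t:main}}, and let $X\in\X_S$.
\begin{enumerate}\itemsep=0pt
\item[\rm1.] $X$ is repelled by every union of faces contained in the charged set.
\item[\rm2.] If a set $\T$ of trajectories of~$X$ starts in a compact subset of $(0,1)^S$, and $Z(\T)$ meets no opposite face, then $Z(\T)$ is a compact subset of $(0,1)^S$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For part~1, apply~\eqref{eq:key} and Lemma~\ref{l:sets} to the given union. For part~2, apply~\eqref{eq:key} to $V=\partial Q_S$.
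\end{proof}

Taking $\T$ in part~2 to be the set of all trajectories that start in a given compact set recovers~\cite[Corollary~3.21]{GMS}.

\begin{Remark}\label{r:compare}
The proof in~\cite{GMS} shows that persistence passes from $\partial F$ to~$F$ (Claim~A there). It then goes through that argument again, checking that each successive constant can be chosen independently of the trajectory, to show that repulsion passes from $\partial F$ to a non-opposite face~$F$ (Claim~B). Each of the three conclusions takes its own induction on dimension, with the vertices as a base case, after which the conclusions for individual faces are combined.

The two proofs share the step of projecting a piece of trajectory that has entered a block, which is where the definition of a vertexical family is used. The surrounding structure is what disappears. Here $\varepsilon$ is read off from the compact sets $A(\T)$ and $Z(\T)$ before any trajectory is selected, so there is no independence to check and no distinction between the two claims. The three inductions become one choice of a minimal face. Vertices need no separate argument, and nothing has to be combined, since only one face is ever examined.
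\end{Remark}

\section{Implications for mass-action systems}\label{s:mass-action}

We close by connecting Lemma~\ref{l:face} to reaction networks. Identify $\RR_{>0}^S$ with $(0,1)^S$ by applying $x\mapsto x/(1+x)$ in each coordinate. This identification commutes with coordinate projections, which we continue to denote by~$\pi_U$.

\begin{Definition}
A \emph{reaction network} with species set $S$ is a finite set $\mathcal R$ of ordered pairs $a\to b$ of vectors in~$\RR^S$, where $a=b$ is allowed. Let $H$ be the span of the differences $b-a$. A \emph{confined reaction system} consists of a network, a compact interval $\kappa(r)\subseteq\RR_{>0}$ for each $r\in\mathcal R$, and a coset $x_0+H$ with $x_0\in\RR_{>0}^S$. Its \emph{mass-action differential inclusion} has the fiber
\[
\bigg\{\sum_{r=(a\to b)\in\mathcal R}k_r\,x^a\,(b-a)\ \bigg|\ k_r\in\kappa(r)\text{ for all }r\bigg\},\qquad x^a=\prod_{i\in S}x_i^{a_i},
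\]
over each positive $x\in x_0+H$, and empty fibers elsewhere. A class of networks is \emph{projective} if with each network $\mathcal R$ it contains $\pi_U(\mathcal R)=\{\pi_U(a)\to\pi_U(b)\mid (a\to b)\in\mathcal R\}$ for all nonempty $U\subseteq S$.
\end{Definition}

For example, a network is \emph{weakly reversible} if each of its reactions lies on a closed directed walk. These networks form a projective class, because closed walks project to closed walks.

The next lemma is~\cite[Theorem~5.23]{GMS}. For completeness we verify it by the computation of Anderson~\cite[\S~3]{Anderson11} and Pantea~\cite[\S~2.4]{Pantea}.

\begin{Lemma}\label{l:projective}
The confined reaction systems whose networks lie in a projective class yield a vertexical family of differential inclusions.
\end{Lemma}

\begin{proof}
Let $x(t)$ be a trajectory in the $\varepsilon$-block of a face $\pi_U^{-1}(y)$, so that $\varepsilon\leq x_j(t)\leq1/\varepsilon$ for $j\notin U$. The curve $z=\pi_U\circ x$ lies in $\pi_U(x_0)+\pi_U(H)$ and satisfies
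\[
\dot z=\sum_{r'=(a'\to b')\in\pi_U(\mathcal R)}\Bigg(\sum_{\substack{r=(a\to b)\in\mathcal R\\ \pi_U(r)=r'}}k_r(t)\prod_{j\in S\setminus U}x_j(t)^{a_j}\Bigg)z^{a'}(b'-a')
\]
with $k_r(t)\in\kappa(r)$. Each inner sum lies in a compact interval $\kappa'(r')\subseteq\RR_{>0}$ that depends only on the system, $U$, and~$\varepsilon$. In Definition~\ref{d:vertexical}, let $Y$ be the inclusion determined by $\pi_U(\mathcal R)$, $\kappa'$, and $\pi_U(x_0)+\pi_U(H)$, let $g=z$, and let $\alpha$ be the identity.
\end{proof}

\begin{Corollary}\label{c:mass-action}
Fix a projective class, and assume that all of its confined reaction systems with at most $n$ species are repelled by the origin. Let $\T$ be a set of trajectories of one of its systems with species set~$S$, where $|S|\leq n+1$. Suppose that these trajectories start in a compact subset of $\RR_{>0}^S$, and that there are constants $c,c'>0$ with
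\[
c\leq\max_{i\in S}x_i(t)\leq c'
\]
for all $x\in\T$ and all~$t$. Then a single compact subset of $\RR_{>0}^S$ contains all of them.
\end{Corollary}

\begin{proof}
Take $R=\varnothing$, so that the origin is the only charged vertex. If the conclusion fails, choose a minimal proper face $F=\pi_U^{-1}(y)$ that meets $Z(\T)$. The upper bound gives $y=0$, so $F$ is not opposite. The lower bound then gives $U\neq S$, so $|U|\leq n$. By Lemmas~\ref{l:projective} and~\ref{l:face}, $Z(\T)$ misses~$F$, a contradiction.
\end{proof}

\begin{Remark}
In~\cite[Theorem~6.8]{GMS}, persistence of complex-balanced systems with at most $n+1$ species, and hence the global attractor conjecture for them, is derived from two hypotheses on confined weakly reversible systems with at most $n$ species: persistence, and repulsion by the origin. Complex-balanced systems are weakly reversible, and each of their positive trajectories is bounded and stays away from the origin; see~\cite[Remark~6.7]{GMS} and the references there. Corollary~\ref{c:mass-action} therefore shows that the second hypothesis alone suffices.
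\end{Remark}

\end{document}
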